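\documentclass[11pt,leqno]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\II}{\mathbb I}
\newcommand{\WW}{\mathbb W}
\newcommand{\UU}{\mathbb U}
\newcommand{\Dd}{\mathbb D^d}
\newcommand{\vr}{\varrho}
\newcommand{\e}{\varepsilon}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\newcommand{\ve}{\mathbf e}
\newcommand{\vm}{\mathbf m}
\newcommand{\ff}{\mathbf f}
\newcommand{\vp}{\boldsymbol\varphi}
\newcommand{\tvr}{\widetilde\varrho}
\newcommand{\tvu}{\widetilde{\mathbf u}}
\newcommand{\teta}{\widetilde\eta}
\newcommand{\tT}{\widetilde{\mathbb T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
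\DeclareMathOperator{\Tr}{Tr}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{A short construction of weak solutions for a compressible
power-law-Oldroyd--B fluid model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu and Pokorn\'y proved that a three-dimensional compressible Oldroyd--B system with
stress diffusion, power-law shear viscosity and bounded velocity divergence has global
weak solutions when the power-law exponent is at least $\frac52$. Their construction has
five levels of approximation. We prove the theorem with a single limit passage, in a
time-stepping scheme which regularizes neither the data, nor the singular viscosity, nor
the equation for the extra stress. The same tools give weak-strong uniqueness without
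additional integrability of the initial extra stress.
\end{abstract}

\section{Introduction}\label{s1}

The Oldroyd--B model describes a dilute solution of polymer chains by adding an elastic
stress to the viscous stress of the solvent. Its compressible version with stress
diffusion was derived from a kinetic model by Barrett, Lu and S\"uli \cite{BLS}. In a
bounded domain $\Omega\subset\R^3$, the density $\vr$, the velocity $\vu$, the polymer
number density $\eta$ and the symmetric extra stress $\TT$ obey
\begin{align}
\partial_t\vr+\dv(\vr\vu)&=0,\label{rho}\\
\partial_t(\vr\vu)+\dv(\vr\vu\otimes\vu)+\nabla p(\vr)-\dv\mathbb S(\nabla\vu)
 &=\dv\big(\TT-q(\eta)\II\big)+\vr\ff,\label{mom}\\
\partial_t\eta+\dv(\eta\vu)-\e\Delta\eta&=0,\label{eta}\\
\partial_t\TT+\Div(\vu\TT)-\e\Delta\TT
 &=\nabla\vu\,\TT+\TT\,\nabla^{\rm T}\vu+\frac{k\eta\II-\TT}{2\lambda}.\label{T}
\end{align}
Here $q(\eta)=kL\eta+\zeta\eta^2$, $\Div(\vu\TT)=\sum_i\partial_i(u_i\TT)$, and
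$\e,k,L,\zeta,\lambda$ are positive constants.

For a Newtonian stress $\mathbb S$, global weak solutions were obtained in \cite{BLS} in
two dimensions, and their weak-strong uniqueness in \cite{LZ}. Large-data results in
three dimensions concern modified models; see \cite{KPS,BBM} for incompressible fluids.
For compressible power-law fluids without elasticity, Feireisl, Liao and M\'alek
\cite{FLM} introduced a singular bulk viscosity which keeps $\dv\vu$ bounded, and they
solved the momentum equation as a variational inequality. Lu and Pokorn\'y \cite{LP}
inserted this viscous stress into \eqref{rho}--\eqref{T} and proved existence and
weak-strong uniqueness for power-law exponents $r\ge\frac52$.

The existence proof in \cite{LP}, the only one known to us, combines the schemes of
\cite{BLS} and \cite{FLM}. The data are mollified, a term $\alpha\nabla\Tr\log\TT$ is
added to \eqref{mom}, the velocity is sought in a Galerkin space, the eigenvalues of
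$\TT$ are cut off from below as in \cite{BB,BLS}, and the bulk viscosity is regularized.
The resulting system is solved with Schauder's theorem and maximal parabolic regularity.
The five parameters are then removed in turn.

Our aim is to prove the same theorem with one limit passage. Three observations make this
possible.
\begin{enumerate}
\item If the transporting velocity is delayed by one time step, then \eqref{rho},
\eqref{eta} and \eqref{T} are linear. The next velocity solves a stationary monotone
problem containing the exact singular potential. So the bounds on $\dv\vu$ and $\vr$ hold
from the start, and no fixed point has to be found.
\item The exponential time average $\vw$ of $\vu$ satisfies
$\vr\,\partial_t\vw\cdot(\vu-\vw)\ge0$ pointwise, whatever the density is. This sign
replaces the computation with Steklov averages in \cite{FLM,LP}. It also shows that $\vu$
is continuous in time.
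\item Strict positivity of $\TT$ is a property of the linear equation \eqref{T}, and it
follows by testing with $(\II-\TT/\delta)_+$. The approximation need not be designed to
preserve it, and no matrix logarithm appears.
\end{enumerate}

Several ingredients are borrowed. The energy balance is that of \cite{BLS}, and the $L^2$
estimate of $\TT$ which dictates $r\ge\frac52$ is that of \cite{LP}. Compactness of the
density through monotonicity, renormalization and Gronwall's lemma is the idea of
\cite{FLM}; we use it with the function $\vr\ln\vr$, as in \cite{PLL}. Time
discretization of parabolic variational inequalities is classical (see e.g.\ \cite{Ken}).
So is exponential averaging, also as a way to prove continuity in time
\cite{JLL,Bre72,Lan}. The discrete inertial term and the estimate of time translates are
of a kind familiar for nonhomogeneous incompressible fluids \cite{LW,Sim90}. The third
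observation is a matrix form of Stampacchia's truncation method; a maximum principle for
smooth solutions in the plane is given in \cite{CK}.

We now complete the formulation of the problem. With
$\Dd(\vu)=\frac12(\nabla\vu+\nabla^{\rm T}\vu)-\frac13(\dv\vu)\II$, let
\begin{equation}\label{S}
\mathbb S(\nabla\vu)=2\mu_0\big(1+|\Dd(\vu)|^2\big)^{\frac{r-2}2}\Dd(\vu)
+\Lambda'(\dv\vu)\II,\qquad \mu_0>0 .
\end{equation}
The potential $\Lambda:\R\to[0,\infty]$ is convex and $\Lambda(0)=0$. It is
differentiable on $(-\frac1b,\frac1b)$, tends to $\infty$ at $\pm\frac1b$, and is
infinite outside this interval. Of the pressure we ask only that $p\in C^1((0,\infty))$,
which includes the pressures of \cite{LP}. The pressure potential $P$ is any solution of
$\vr P'(\vr)-P(\vr)=p(\vr)$. The initial and boundary conditions are
\begin{equation}\label{ibc}
(\vr,\vr\vu,\eta,\TT)|_{t=0}=(\vr_0,\vr_0\vu_0,\eta_0,\TT_0),\qquad
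\vu=0,\ \ \partial_{\mathbf n}\eta=0,\ \ \partial_{\mathbf n}\TT=0
\ \text{ on }\partial\Omega .
\end{equation}

Section \ref{s2} states the results. Section \ref{s3} treats the equations for $\vr$,
$\eta$ and $\TT$ with a given velocity, and Section \ref{s4} contains the construction.
Section \ref{s5}, on weak-strong uniqueness, is not needed for existence.

We write $Q_t=(0,t)\times\Omega$, $H^1=W^{1,2}(\Omega)$ and $L^sX=L^s(0,T;X)$, and
$\|\cdot\|_s$ is the norm of $L^s(\Omega)$. Differentials are omitted from most
integrals. The bracket $[\,\cdot\,]_0^t$ is the value at time $t$ minus the value at time
$0$, the latter being computed from the prescribed data. The letters $c$ and $C$ denote
positive constants.

\section{Weak solution, main results}\label{s2}

\subsection{Weak formulation}

Put $V=W^{1,r}_0(\Omega;\R^3)$ and $E=L^\infty L^2\cap L^2H^1$. For $\vy,\vz\in V$ define
\begin{gather*}
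\la A\vy,\vz\ra=\int_\Omega2\mu_0\big(1+|\Dd(\vy)|^2\big)^{\frac{r-2}2}\Dd(\vy):\Dd(\vz),
\qquad J(\vz)=\int_\Omega\Lambda(\dv\vz),\\
\la F(\vr,\eta,\TT),\vz\ra
=\int_\Omega\Big(\big(p(\vr)+q(\eta)\big)\dv\vz-\TT:\nabla\vz+\vr\ff\cdot\vz\Big).
\end{gather*}
The functional $J$ is convex and, by Fatou's lemma, lower semicontinuous on $V$.
Equations \eqref{rho}, \eqref{eta} and \eqref{T} all have the form
$\partial_tz+\Div(\vu z)-\e\Delta z=g$, with $\e$ replaced by $0$ in the first one. Such
an equation holds \emph{weakly} if
\begin{equation}\label{weak}
\Big[\int_\Omega z\cdot\psi\Big]_0^t=\int_{Q_t}\big(z\cdot\partial_t\psi
+z\cdot(\vu\cdot\nabla)\psi-\e\nabla z:\nabla\psi+g\cdot\psi\big)
\end{equation}
for all $t\in(0,T]$ and all $\psi\in C^\infty(\overline{Q_T})$.

\begin{definition}\label{def}
A weak solution of \eqref{rho}--\eqref{ibc} is a quadruple with
\[
\vr\in L^\infty(Q_T),\quad \vu\in L^\infty L^2\cap L^rV,\quad \eta,\TT\in E,\quad
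\vr,\ \vr\vu,\ \eta,\ \TT\in C([0,T];L^1)
\]
and the following properties. Almost everywhere, $\vr>0$, $|\dv\vu|<\frac1b$, and $\TT$
is symmetric and positive definite. Equations \eqref{rho}, \eqref{eta} and \eqref{T} hold
weakly. For a.e.\ $t$ and all $\vp\in C_c^\infty([0,T]\times\Omega;\R^3)$,
\begin{equation}\label{VI}
\begin{aligned}
\Big[\int_\Omega\Big(\frac12\vr|\vu|^2-\vr\vu\cdot\vp\Big)\Big]_0^t
&+\int_{Q_t}\vr\vu\cdot(\partial_t\vp+\vu\cdot\nabla\vp)\\
&+\int_0^t\big(\la A\vu-F(\vr,\eta,\TT),\vu-\vp\ra+J(\vu)\big)\le\int_0^tJ(\vp).
\end{aligned}
\end{equation}
The solution is renormalized if, for every $B\in C^1([0,\infty))$,
\begin{equation}\label{ren}
\partial_tB(\vr)+\dv(B(\vr)\vu)=\big(B(\vr)-\vr B'(\vr)\big)\dv\vu
\end{equation}
holds weakly. It has finite energy if, for a.e.\ $t$,
\begin{equation}\label{energy}
\begin{aligned}
&\Big[\int_\Omega\Big(\frac12\vr|\vu|^2+P(\vr)+kL\eta\ln\eta+\zeta\eta^2
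+\frac12\Tr\TT\Big)\Big]_0^t+\int_0^t\big(\la A\vu,\vu\ra+J(\vu)\big)\\
&\quad+\int_{Q_t}\Big(4\e kL|\nabla\eta^{\frac12}|^2+2\e\zeta|\nabla\eta|^2
+\frac1{4\lambda}\Tr\TT\Big)
\le\int_{Q_t}\Big(\vr\ff\cdot\vu+\frac{3k}{4\lambda}\eta\Big).
\end{aligned}
\end{equation}
\end{definition}

This is \cite[Definition 2.1]{LP} with three misprints corrected. There, a factor
$\Dd(\vu)$ is missing in \eqref{VI}, the test function is missing in one term of
\eqref{ren}, and the term $\frac1{4\lambda}\Tr\TT$ in \eqref{energy} carries a factor
$2\e$. Inequality \eqref{energy} is the one derived in \cite[Section 4.6]{LP}.

Testing \eqref{rho} with $\frac12|\vp|^2$ shows that \eqref{VI} is equivalent to
\begin{equation}\label{rel}
\begin{aligned}
\Big[\frac12\int_\Omega\vr|\vu-\vp|^2\Big]_0^t
&+\int_{Q_t}\vr(\partial_t\vp+\vu\cdot\nabla\vp)\cdot(\vu-\vp)\\
&+\int_0^t\big(\la A\vu-F(\vr,\eta,\TT),\vu-\vp\ra+J(\vu)\big)\le\int_0^tJ(\vp).
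\end{aligned}
\end{equation}
We shall work with this form.

\subsection{Main results}

Let $K$ be the closure in $L^2(\Omega;\R^3)$ of the convex set
$\{\vz\in V:J(\vz)<\infty\}$. The following theorem contains \cite[Theorem 2.2]{LP}.

\begin{theorem}\label{main1}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $T>0$, $r\ge\frac52$ and
$\ff\in L^\infty(Q_T)$. Let $\vr_0\in L^\infty(\Omega)$ and
$\vu_0,\eta_0,\TT_0\in L^2(\Omega)$. Assume that, almost everywhere, $\vr_0\ge C_0>0$,
$\eta_0\ge0$, and $\TT_0$ is symmetric and positive definite. Then
\eqref{rho}--\eqref{ibc} has a renormalized finite energy weak solution. All its
components belong to $C([0,T];L^2)$, and $\vu(0)$ is the projection of $\vu_0$ onto $K$
in $L^2(\Omega,\vr_0\,{\rm d}x)$.
\end{theorem}

In Definition \ref{def}, as in \cite{LP}, the datum $\vu_0$ enters only through
inequalities. Every weak solution has $\vu(0)\in K$, because $K$ is weakly closed. Thus
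$\vu(0)=\vu_0$ is possible only for $\vu_0\in K$, and in that case the theorem gives it.

We call a weak solution $(\tvr,\tvu,\teta,\tT)$ \emph{strong} if $\tvu$ is Lipschitz on
$\overline{Q_T}$, $\tvu(0)=\vu_0$, and for a.e.\ $t$ we have
$\Lambda'(\dv\tvu)\in L^2(\Omega)$ and
\begin{equation}\label{strong}
\int_\Omega\big(\tvr(\partial_t\tvu+\tvu\cdot\nabla\tvu)\cdot\vz
+\Lambda'(\dv\tvu)\dv\vz\big)+\la A\tvu-F(\tvr,\teta,\tT),\vz\ra=0
\quad\text{for all }\vz\in V.
\end{equation}

\begin{theorem}\label{main2}
In the setting of Theorem \ref{main1}, let $\Omega$ be of class $C^1$. Suppose there is a
strong solution with $\nabla\tvr\in L^2L^3$, $\teta\in L^4L^6$ and
$\tT\in L^2L^\infty$. Then every weak solution with the same data coincides with it.
\end{theorem}

\begin{remark}
The strong solutions in \cite[Theorem 2.3]{LP} have this regularity. The hypothesis
$(1+\teta)\nabla\teta\in L^2L^3$ made there gives $\teta\in L^4L^6$. Moreover, the proof
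in \cite{LP} takes every term of \eqref{mom} other than $\nabla p(\tvr)$ to lie in
$L^2L^3$, and $p'>0$ there, so $\nabla\tvr\in L^2L^3$. The further conditions
$\inf\eta_0>0$ and $\TT_0\in L^{3+a}$ of \cite{LP} are not needed.
\end{remark}

\section{A priori estimates}\label{s3}

A velocity $\vv$ is called \emph{admissible} if $\vv\in L^rV$ and $|\dv\vv|\le\frac1b$
a.e.

\subsection{Preliminaries}

Korn's inequality $\|\vz\|_V\le C\|\Dd(\vz)\|_r$ holds on $V$
\cite[Theorem 10.16]{FN}, and integration by parts gives
$\|\Dd(\vz)\|_2^2=\frac12\|\nabla\vz\|_2^2+\frac16\|\dv\vz\|_2^2$. The derivative of
$\mathbb D\mapsto(1+|\mathbb D|^2)^{(r-2)/2}\mathbb D$ is bounded below by the identity.
Hence the continuous operator $A:V\to V^*$ satisfies
\begin{equation}\label{A}
\begin{gathered}
\|A\vz\|_{V^*}\le C(1+\|\vz\|_V^{r-1}),\qquad \la A\vz,\vz\ra\ge c\|\vz\|_V^r,\\
\la A\vy-A\vz,\vy-\vz\ra\ge\mu_0\|\nabla(\vy-\vz)\|_2^2 .
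\end{gathered}
\end{equation}
Interpolation gives $\|z\|_{10/3}\le C\|z\|_2^{2/5}\|z\|_{H^1}^{3/5}$, so
$E\subset L^{10/3}(Q_T)$. Since $r\ge\frac52$, we have
$V\subset W^{1,5/2}\subset L^{15}$. Therefore, for $\vv,\vp\in V$, $z\in H^1$ and
$\gamma>0$,
\begin{align}
\int_\Omega|\nabla\vv||z|^2&\le\|\nabla\vv\|_{5/2}\|z\|_{10/3}^2
 \le\gamma\|\nabla z\|_2^2+C_\gamma(1+\|\vv\|_V^r)\|z\|_2^2,\label{i1}\\
\big\||\vv||z|\big\|_2&\le\|\vv\|_{15}\|z\|_{30/13}
 \le C\|\vv\|_V\|z\|_2^{4/5}\|z\|_{H^1}^{1/5},\label{i2}\\
\int_\Omega|\vv||\nabla\vp||z|&\le\|\vv\|_{10}\|\nabla\vp\|_{5/2}\|z\|_2
 \le C\|\vv\|_V\|\vp\|_V\|z\|_2 .\label{i3}
\end{align}
We also use four standard theorems.

\smallskip\noindent
{\bf (a) Transport} \cite[Section II]{DL}. For an admissible velocity, \eqref{rho} has
exactly one bounded weak solution with datum $\vr_0$. It lies in $C([0,T];L^2)$, obeys
\begin{equation}\label{rhob}
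C_0e^{-T/b}\le\vr\le\|\vr_0\|_\infty e^{T/b},
\end{equation}
and satisfies \eqref{ren} for every $B\in C^1((0,\infty))$. (To apply \cite{DL}, extend
the velocity by $0$ and $\vr_0$ by $C_0$. Outside $\Omega$ the solution does not depend
on time.)

\smallskip\noindent
{\bf (b) Linear parabolic equations} \cite[Theorem 10.9]{Bre11}. Let $\mathfrak a$ be a
bounded bilinear form on $H^1$ with $\mathfrak a(z,z)\ge c\|z\|_{H^1}^2-C\|z\|_2^2$. For
$z_0\in L^2$ and $g\in L^2(H^1)^*$, the problem $\partial_tz+\mathfrak a(z,\cdot)=g$,
$z(0)=z_0$, has a unique solution in $C([0,T];L^2)\cap L^2H^1$.

\smallskip\noindent
{\bf (c) Stationary variational inequalities} \cite[Chapter 2, Theorem 8.5]{JLL}. Let
$M:V\to V^*$ be continuous, monotone and bounded on bounded sets, with
$\la M\vz,\vz\ra/\|\vz\|_V\to\infty$ as $\|\vz\|_V\to\infty$. For each $g\in V^*$ there
is $\vy\in V$ such that $\la M\vy-g,\vy-\vz\ra+J(\vy)\le J(\vz)$ for all $\vz\in V$.

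\smallskip\noindent
{\bf (d) Compactness} \cite[Theorem 5 and Corollary 4]{Sim87}. A bounded family in
$L^2H^1$ is relatively compact in $L^2(Q_T)$ if $\partial_tz$ is bounded in
$L^1(H^1)^*$, or if $\|z(\cdot+s)-z\|_{L^2(Q_{T-s})}\to0$ uniformly as $s\to0^+$.

\smallskip
The pressure is Lipschitz on the interval \eqref{rhob}. For two densities with values in
this interval we thus have
\begin{equation}\label{Flip}
\begin{aligned}
|\la F(\vr,\eta,\TT)-F(\tvr,\teta,\tT),\vz\ra|
&\le C\big(\|\vr-\tvr\|_2+\|\TT-\tT\|_2\big)\|\nabla\vz\|_2\\
&\quad+\int_\Omega|q(\eta)-q(\teta)|\,|\dv\vz| .
\end{aligned}
\end{equation}
Finally we need the usual chain rule. Let $Z=L^{10/3}(Q_T)\cap L^2H^1$, so that
$E\subset Z$ and $Z^*=L^{10/7}(Q_T)+L^2(H^1)^*$.

\begin{lemma}\label{chain}
Let $\vv$ be admissible, $g\in Z^*$ and $z_0\in L^2$. Let $z\in E$, with values in a
Euclidean space, satisfy \eqref{weak} with velocity $\vv$ for a.e.\ $t$. Then
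$z\in C([0,T];L^2)$, and \eqref{weak} holds for all $t$. For every function $\Phi$ with
Lipschitz gradient $\Phi'$,
\begin{equation}\label{cr}
\Big[\int_\Omega\Phi(z)\Big]_0^t+\e\int_{Q_t}\nabla z:\nabla\Phi'(z)
=\int_{Q_t}\big(\Phi(z)-z\cdot\Phi'(z)\big)\dv\vv+\int_0^t\la g,\Phi'(z)\ra .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{i2} and H\"older's inequality in time, $|\vv||z|\in L^2(Q_T)$. Hence
$\partial_tz\in Z^*$. Reflect $z$ across $t=0$ and $t=T$ and mollify in time. This gives
$z_n\to z$ in $Z$ with $\partial_tz_n\to\partial_tz$ in $Z^*$. Since
$\frac{\rm d}{{\rm d}t}\|z_n-z_m\|_2^2=2\la\partial_t(z_n-z_m),z_n-z_m\ra$, the sequence
is Cauchy in $C([0,T];L^2)$. The functions $\Phi'(z_n)$ are bounded in $Z$, so they
converge weakly in $Z$ to $\Phi'(z)$. The chain rule for $z_n$ therefore yields
$[\int_\Omega\Phi(z)]_0^t=\int_0^t\la\partial_tz,\Phi'(z)\ra$. Insert the equation, write
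$z\cdot(\vv\cdot\nabla)\Phi'(z)=\vv\cdot\nabla\big(z\cdot\Phi'(z)-\Phi(z)\big)$, and
integrate this term by parts.
\end{proof}

\subsection{Estimates for a given velocity}

In the next two lemmas $\vu$ is any admissible velocity and $\vr$ is given by (a). The
functions $\eta,\TT\in E$, with $\TT$ symmetric, solve \eqref{eta} and \eqref{T} weakly,
with the data of Theorem \ref{main1}. The right-hand side of \eqref{T} lies in
$L^{10/7}(Q_T)$, so Lemma \ref{chain} applies to both equations.

\begin{lemma}\label{lin}
We have $\eta\ge0$ and, with $C$ depending only on the data,
\begin{equation}\label{linb}
\|\eta\|_E\le C,\qquad
\|\TT(t)\|_2^2+\int_0^t\|\nabla\TT\|_2^2\le C\exp\Big(C\int_0^t\|\vu\|_V^r\Big).
\end{equation}
For every $t$, the matrix $\TT(t,x)$ is positive definite for a.e.\ $x$.
\end{lemma}

\begin{proof}
Apply \eqref{cr} to $\eta$ with $\Phi(s)=s^2$ and with $\Phi(s)=\min(s,0)^2$. In both
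cases $\Phi-s\Phi'=-\Phi$, so Gronwall's lemma gives the assertions on $\eta$. The bound
on $\TT$ follows from \eqref{cr} with $\Phi(\TT)=|\TT|^2$, inequality \eqref{i1} and
Gronwall's lemma.

On symmetric matrices, the positive part $\mathbb A\mapsto\mathbb A_+$ is the
nearest-point projection onto the convex cone of positive semidefinite matrices. Hence it
is the gradient of $\frac12|\mathbb A_+|^2$, and
$(\mathbb A-\mathbb B):(\mathbb A_+-\mathbb B_+)\ge|\mathbb A_+-\mathbb B_+|^2$. For
$\delta>0$ let
\[
\WW=(\II-\TT/\delta)_+,\qquad \Phi(\TT)=\tfrac12|\WW|^2 .
\]
Then
\[
\Phi'(\TT)=-\WW/\delta,\qquad \TT\Phi'(\TT)=\Phi'(\TT)\TT=\WW^2-\WW,\qquad
\nabla\TT:\nabla\Phi'(\TT)\ge|\nabla\WW|^2 .
\]
The second relation is seen by diagonalizing $\TT$, and the third by taking difference
quotients. Since $\eta\II:\Phi'(\TT)\le0$, identity \eqref{cr} gives
\begin{equation}\label{W}
\|\WW(t)\|_2^2+2\e\int_0^t\|\nabla\WW\|_2^2\le\|\WW(0)\|_2^2
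+\frac1b\int_0^t\|\WW\|_2^2+C\int_{Q_t}(1+|\nabla\vu|)\,|\WW^2-\WW| ,
\end{equation}
with $C$ independent of $\delta$. As $\TT_0$ is positive definite, $|\WW(0)|^2\le3$, and
$\WW(0)\to0$ a.e.\ when $\delta\to0$.

We use \eqref{W} twice. First, $|\WW^2-\WW|\le C(1+|\WW|^2)$, so \eqref{i1} and
Gronwall's lemma bound $\|\WW(t)\|_2$ independently of $\delta$. Wherever $\TT$ has a
negative eigenvalue, $|\WW|\to\infty$ as $\delta\to0$. By Fatou's lemma, $\TT(t)$ is
positive semidefinite a.e.

Consequently $0\le\WW\le\II$, and $\WW$ converges pointwise to the orthogonal projection
onto $\ker\TT$. In particular, $\WW^2-\WW\to0$ and $|\WW|^2\to\dim\ker\TT$. Dominated
convergence in \eqref{W} gives
\[
\int_\Omega\dim\ker\TT(t)\le\frac1b\int_0^t\int_\Omega\dim\ker\TT .
\]
By Gronwall's lemma the left-hand side vanishes.
\end{proof}

\begin{lemma}\label{en}
There is $R_0$, depending only on the data, with the following property. Let
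$0\le t^*\le T$, and let \eqref{rel} with $\vp=0$ hold for a.e.\ $t<t^*$. Then
\eqref{energy} holds for a.e.\ $t<t^*$, and $\|\TT(t)\|_2\le R_0$ on $[0,t^*]$.
\end{lemma}

\begin{proof}
Test \eqref{ren}, for $B=P$, with $1$, and test \eqref{T} with $\frac12\II$. This gives
\[
\Big[\int_\Omega\Big(P(\vr)+\frac12\Tr\TT\Big)\Big]_0^t+\frac1{4\lambda}\int_{Q_t}\Tr\TT
=\int_{Q_t}\Big(\TT:\nabla\vu-p(\vr)\dv\vu+\frac{3k}{4\lambda}\eta\Big).
\]
Next apply \eqref{cr} to $\eta\ge0$, with $\Phi(s)=kL(s+\delta)\ln(s+\delta)+\zeta s^2$
for $s\ge0$. Here $\Phi-s\Phi'=kL\delta\ln(s+\delta)-q(s)$. Let $\delta\to0$, using
monotone convergence for
$|\nabla\eta|^2/(\eta+\delta)=4|\nabla(\eta+\delta)^{1/2}|^2$. We obtain
\[
\Big[\int_\Omega(kL\eta\ln\eta+\zeta\eta^2)\Big]_0^t
+\e\int_{Q_t}\big(4kL|\nabla\eta^{\frac12}|^2+2\zeta|\nabla\eta|^2\big)
=-\int_{Q_t}q(\eta)\dv\vu .
\]
Adding both identities to \eqref{rel} with $\vp=0$ gives \eqref{energy}.

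In \eqref{energy} we have $\Tr\TT\ge0$ and $\eta\ln\eta\ge-1$, while $\vr$, $P(\vr)$ and
$\|\eta\|_E$ are bounded by the data. Hence
$c\int_0^t\|\vu\|_V^r\le C+C\int_0^t\|\vu\|_V$ for a.e.\ $t<t^*$. So
$\int_0^{t^*}\|\vu\|_V^r\le C$, and \eqref{linb} provides $R_0$.
\end{proof}

\section{Construction of a weak solution}\label{s4}

It suffices to prove Theorem \ref{main1} for $\vu_0\in K$. Indeed, let $\overline\vu_0$
be the projection of $\vu_0$ onto $K$ in $L^2(\Omega,\vr_0\,{\rm d}x)$. If the right-hand
side of \eqref{rel} is finite, then $\vp(\tau)\in K$ for a.e.\ $\tau<t$, and so
$\vp(0)\in K$. The projection is nonexpansive, whence
$\int_\Omega\vr_0|\overline\vu_0-\vp(0)|^2\le\int_\Omega\vr_0|\vu_0-\vp(0)|^2$. This
applies in particular to $\vp=0$. Thus \eqref{rel} and \eqref{energy} for the datum
$\overline\vu_0$ imply the same inequalities for $\vu_0$.

From now on $\vu_0\in K$. Fix $R=R_0+1$, and let $\Pi$ be the projection onto the ball
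$\{\|\TT\|_2\le R\}$ of $L^2(\Omega)$; it is $1$-Lipschitz. We use $\Pi\TT$ in place of
$\TT$ in the force $F$. At the end, Lemma \ref{en} will show that $\Pi\TT=\TT$.

\subsection{Construction of approximate solutions}

Let $h=T/N$, $t_j=jh$, $I_j=(t_{j-1},t_j]$ and $\vu^0=\vu_0$. For $j=1,\dots,N$ we
perform two steps.

First, set $\vv_h=\vu^{j-1}$ on $I_j$ if $j\ge2$, and $\vv_h=0$ on $I_1$. Continue
$\vr_h,\eta_h,\TT_h$, which start from $\vr_0,\eta_0,\TT_0$, over $I_j$ as the solutions
of \eqref{rho}, \eqref{eta}, \eqref{T} with velocity $\vv_h$. For $\vr_h$ we use (a). For
$\eta_h$, and then for $\TT_h$ in the space of symmetric matrix fields, we use (b). Its
hypotheses follow from H\"older's inequality, \eqref{i1} and \eqref{i2}. Put
\[
\vr^j=\vr_h(t_j),\qquad \vm^j=\int_{I_j}\vr_h\vv_h\,{\rm d}t,\qquad
F_h=F(\vr_h,\eta_h,\Pi\TT_h).
\]
The continuity equation, tested with $\frac12|\vz|^2$, gives
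\begin{equation}\label{dc}
\int_\Omega(\vm^j\cdot\nabla\vz)\cdot\vz=\frac12\int_\Omega(\vr^j-\vr^{j-1})|\vz|^2
\end{equation}
for smooth $\vz$, and by density for all $\vz\in V$.

Second, choose $\vu^j\in V$ such that, for all $\vz\in V$,
\begin{equation}\label{step}
\begin{aligned}
\int_\Omega\big(\vr^{j-1}(\vu^j-\vu^{j-1})&+\vm^j\cdot\nabla\vu^j\big)\cdot(\vu^j-\vz)\\
&+\int_{I_j}\la A\vu^j-F_h,\vu^j-\vz\ra+hJ(\vu^j)\le hJ(\vz).
\end{aligned}
\end{equation}
This is possible by (c) with $M\vz=\vr^{j-1}\vz+\vm^j\cdot\nabla\vz+hA\vz$. Indeed, $A$
satisfies \eqref{A}. The linear part of $M$ is bounded by \eqref{i3}, and by \eqref{dc}
its quadratic form is $\frac12\int_\Omega(\vr^j+\vr^{j-1})|\vz|^2\ge0$. Taking $\vz=0$
shows that $J(\vu^j)<\infty$. Hence $|\dv\vu^j|<\frac1b$, and the induction continues.

Write $\vu_h=\vu^j$ on $I_j$ and $G_h=A\vu_h-F_h$. Given $\vp^{j-1},\vp^j\in V$, put
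$\ve^i=\vu^i-\vp^i$. By \eqref{dc},
\[
\int_\Omega\big(\vr^{j-1}(\ve^j-\ve^{j-1})+\vm^j\cdot\nabla\ve^j\big)\cdot\ve^j
\ge\frac12\int_\Omega\big(\vr^j|\ve^j|^2-\vr^{j-1}|\ve^{j-1}|^2\big).
\]
So \eqref{step} with $\vz=\vp^j$ yields the discrete form of \eqref{rel}:
\begin{equation}\label{drel}
\begin{aligned}
\frac12\int_\Omega\big(\vr^j|\ve^j|^2&-\vr^{j-1}|\ve^{j-1}|^2\big)
+\int_\Omega\vr^{j-1}(\vp^j-\vp^{j-1})\cdot\ve^j\\
&+\int_{I_j}\Big(\int_\Omega\vr_h(\vv_h\cdot\nabla\vp^j)\cdot\ve^j
+\la G_h,\ve^j\ra+J(\vu^j)\Big)\le hJ(\vp^j).
\end{aligned}
\end{equation}

\subsection{Estimates independent of $h$}

The velocity $\vv_h$ is admissible, so $\vr_h$ obeys \eqref{rhob} and $\eta_h$ is bounded
in $E$. Thus $p(\vr_h)$, $q(\eta_h)$ and $\Pi\TT_h$ are bounded in $L^{5/3}(Q_T)$. Since
$r'=\frac r{r-1}\le\frac53$, the force $F_h$ is bounded in $L^{r'}V^*$. Sum \eqref{drel}
with all $\vp^j=0$, and use \eqref{A} and Young's inequality. This bounds the first four
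terms in
\begin{equation}\label{bounds}
\|\vu_h\|_{L^\infty L^2}+\|\vu_h\|_{L^rV}+\int_0^TJ(\vu_h)+\|G_h\|_{L^{r'}V^*}
+\|\eta_h\|_E+\|\TT_h\|_E\le C,
\end{equation}
and \eqref{linb} then bounds the last two. By the equations and \eqref{i2},
$\partial_t\eta_h$ and $\partial_t\TT_h$ are bounded in $Z^*\subset L^1(H^1)^*$.

Next fix $i\ge1$, take all $\vp^j$ equal to $\vu^i$, and sum \eqref{drel} over
$i<j\le i+l$. Since $\ve^i=0$ and $\|\ve^j\|_2\le C$, we get from \eqref{rhob},
\eqref{i3} and Young's inequality
\[
\|\vu^{i+l}-\vu^i\|_2^2\le
C\int_{t_i}^{t_{i+l}}\big(1+\|\vu_h\|_V^r+\|\vv_h\|_V^r+\|G_h\|_{V^*}^{r'}\big)
+Clh\big(\|\vu^i\|_V^r+J(\vu^i)\big).
\]
Multiply by $h$ and sum over $1\le i\le N-l$. Each interval $I_j$ is counted at most $l$
times, so for $s=lh$
\begin{equation}\label{transl}
\|\vu_h(\cdot+s)-\vu_h\|_{L^2(Q_{T-s})}^2\le Cs .
\end{equation}
The left-hand side is affine in $s$ between consecutive multiples of $h$. Hence
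\eqref{transl} holds for all $s\in(0,T)$.

\subsection{Limit passage $h\to0^+$}

We apply (d) to $\vu_h$, $\eta_h$ and $\TT_h$. We apply the Arzel\`a--Ascoli theorem to
the functions $t\mapsto\int_\Omega\vr_h\psi$, which are uniformly Lipschitz for each
smooth $\psi=\psi(x)$. Along a subsequence, and with a set $\mathcal S\subset(0,T)$ of
full measure, we obtain
\begin{equation}\label{conv}
\begin{aligned}
&\vu_h\rightharpoonup\vu\ \text{ in }L^rV,\qquad \vu_h\to\vu\ \text{ in }L^5L^2,\qquad
 \vu_h(t)\to\vu(t)\ \text{ in }L^2\text{ for }t\in\mathcal S,\\
&(\eta_h,\TT_h)\to(\eta,\TT)\ \text{ in }L^2(Q_T)\text{ and weakly in }L^2H^1,\qquad
 G_h\rightharpoonup G\ \text{ in }L^{r'}V^*,\\
&\vr_h(s_h)\rightharpoonup^*\vr(s)\ \text{ in }L^\infty(\Omega)
 \text{ whenever }s_h\to s\text{ in }[0,T].
\end{aligned}
\end{equation}
The limits inherit the bounds \eqref{bounds} by lower semicontinuity. In particular
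$J(\vu)\in L^1(0,T)$, and so $|\dv\vu|<\frac1b$ a.e.

The field $\vv_h$ is the translate of $\vu_h$ by $h$, so it has the same limit, weakly in
$L^rV$ and strongly in $L^5L^2$. Each of the products $\vr_h\vv_h$, $\eta_h\vv_h$,
$\vv_h\TT_h$ and $\nabla\vv_h\TT_h$ has one factor converging strongly and the other
weakly in $L^2(Q_T)$. Hence $\vr,\eta,\TT$ solve \eqref{rho}, \eqref{eta}, \eqref{T}
weakly with velocity $\vu$. By (a) and Lemmas \ref{chain} and \ref{lin}, they belong to
$C([0,T];L^2)$, the density satisfies \eqref{rhob} and \eqref{ren}, and $\TT$ is positive
definite.

It remains to treat the momentum inequality. For $t\in\mathcal S$ let $l=l(h)$ be the
index with $t\in I_l$, and define
\[
d(t)=\limsup_{h\to0}\int_0^{t_l}\la G_h,\vu_h-\vu\ra .
\]
We claim that for all $t\in\mathcal S$ and $\vp\in W^{1,r}(0,t;V)$,
\begin{equation}\label{lim}
\begin{aligned}
d(t)+\Big[\frac12\int_\Omega\vr|\vu-\vp|^2\Big]_0^t
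&+\int_{Q_t}\vr(\partial_t\vp+\vu\cdot\nabla\vp)\cdot(\vu-\vp)\\
&+\int_0^t\big(\la G,\vu-\vp\ra+J(\vu)\big)\le\int_0^tJ(\vp).
\end{aligned}
\end{equation}
We may assume that $J(\vp)\in L^1(0,t)$. Reflect $\vp$ across $0$ and $t$, and let
$\vp^j$ be its mean over $I_j$ for $0\le j\le l$. Then $\vp^0\to\vp(0)$ and
$\vp^l\to\vp(t)$ in $V$. Let $\vp_h$ and $\vp_h'$ equal $\vp^j$ and
$(\vp^j-\vp^{j-1})/h$ on $I_j$ for $1\le j\le l$, and zero after $t_l$. They converge in
$L^rV$ to $\mathbf 1_{(0,t)}\vp$ and $\mathbf 1_{(0,t)}\partial_t\vp$.

Sum \eqref{drel} over $1\le j\le l$. In the two endpoint terms and in the term containing
$\vp_h'$, a weakly-$*$ convergent density multiplies a function converging in $L^1$. In
the convective term, $\vr_h\vv_h\rightharpoonup\vr\vu$ in $L^{5/2}L^{10}$, while the
product of $\nabla\vp_h$ and $\vu_h-\vp_h$ converges strongly in the dual space
$L^{5/3}L^{10/9}$. Writing $\vu_h-\vp_h=(\vu_h-\vu)+(\vu-\vp_h)$, we see that the term
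with $G_h$ has upper limit $d(t)+\int_0^t\la G,\vu-\vp\ra$. Finally, by lower
semicontinuity and Jensen's inequality,
\[
\int_0^tJ(\vu)\le\liminf_{h\to0}\int_0^{t_l}J(\vu_h),\qquad
\sum_{j=1}^lhJ(\vp^j)\le\int_0^{t_l}J(\vp)\to\int_0^tJ(\vp).
\]
This proves \eqref{lim}.

\subsection{Strong convergence of the density and the velocity gradient}

Fix $\vz\in V$ with $J(\vz)<\infty$. For $\kappa>0$ put
\begin{align*}
\vw_\kappa(t)&=e^{-\kappa t}\vz+\kappa\int_0^te^{-\kappa(t-s)}\vu(s)\,{\rm d}s,\\
j_\kappa(t)&=e^{-\kappa t}J(\vz)+\kappa\int_0^te^{-\kappa(t-s)}J(\vu(s))\,{\rm d}s .
\end{align*}
Then $\vw_\kappa(0)=\vz$ and $\partial_t\vw_\kappa=\kappa(\vu-\vw_\kappa)$, and
$J(\vw_\kappa)\le j_\kappa$ by Jensen's inequality. The kernel is an approximate
identity. Hence, as $\kappa\to\infty$, $\vw_\kappa\to\vu$ in $L^rV\cap L^5L^2$ and
$j_\kappa\to J(\vu)$ in $L^1(0,T)$.

Take $\vp=\vw_\kappa$ in \eqref{lim}, and discard the term
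$\vr\,\partial_t\vw_\kappa\cdot(\vu-\vw_\kappa)=\kappa\vr|\vu-\vw_\kappa|^2\ge0$. Using
\eqref{i3}, we find for all $t\in\mathcal S$
\begin{equation}\label{key}
d(t)+\frac12\int_\Omega\big(\vr|\vu-\vw_\kappa|^2\big)(t)
\le\frac12\int_\Omega\vr_0|\vu_0-\vz|^2+\omega_\kappa ,
\end{equation}
where
\[
\omega_\kappa=C\|\vu\|_{L^rV}\|\vw_\kappa\|_{L^rV}\|\vu-\vw_\kappa\|_{L^5L^2}
+\|G\|_{L^{r'}V^*}\|\vu-\vw_\kappa\|_{L^rV}+\|j_\kappa-J(\vu)\|_{L^1(0,T)}\to0 .
\]
Since $\vu_0\in K$, the right-hand side of \eqref{key} can be made arbitrarily small by
choosing first $\vz$ and then $\kappa$. Therefore $d\le0$ on $\mathcal S$.

We now show that the bounded nondecreasing functions
\[
X(t)=\limsup_{h\to0}\|\vr_h-\vr\|_{L^2(Q_t)}^2,\qquad
Y(t)=\limsup_{h\to0}\|\nabla(\vu_h-\vu)\|_{L^2(Q_t)}^2
\]
vanish. Put $F_*=F(\vr,\eta,\Pi\TT)$ and split
\[
G_h=(A\vu_h-A\vu)+(A\vu-F_*)-(F_h-F_*).
\]
The middle part does not contribute to $d(t)$, since $\vu_h\rightharpoonup\vu$. For the
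other two we use \eqref{A} and \eqref{Flip}. Here $\Pi\TT_h\to\Pi\TT$ in $L^2(Q_T)$,
$q(\eta_h)\to q(\eta)$ in $L^1(Q_T)$, and $|\dv(\vu_h-\vu)|\le\frac2b$. Young's
inequality gives
\begin{equation}\label{XY}
0\ge d(t)\ge\frac{\mu_0}2\,Y(t)-CX(t),\qquad t\in\mathcal S .
\end{equation}

The function $B(s)=s\ln s$ is uniformly convex on the interval \eqref{rhob}. Test
\eqref{ren} with $1$, both for $(\vr_h,\vv_h)$ and for $(\vr,\vu)$. The weak convergence
of $\vr_h(t)$, $\vr_h$ and $\dv\vv_h$ yields
\begin{align*}
c\|\vr_h(t)-\vr(t)\|_2^2
&\le\int_\Omega\big(B(\vr_h)-B(\vr)-B'(\vr)(\vr_h-\vr)\big)(t)\\
&=\int_{Q_t}(\vr\dv\vu-\vr_h\dv\vv_h)+o(1)
=-\int_{Q_t}(\vr_h-\vr)\dv(\vv_h-\vu)+o(1).
\end{align*}
By continuity of translations,
$\limsup\|\nabla(\vv_h-\vu)\|_{L^2(Q_t)}^2\le Y(t)$. Together with \eqref{XY}, this shows
that
\[
\limsup_{h\to0}\|\vr_h(t)-\vr(t)\|_2^2\le C\sqrt{X(t)Y(t)}\le CX(t),
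\qquad t\in\mathcal S .
\]
The densities are uniformly bounded, so Fatou's lemma gives $X(t)\le C\int_0^tX$. Hence
$X=0$, and by \eqref{XY} also $Y=d=0$ on $\mathcal S$.

\subsection{End of the proof of Theorem \ref{main1}}

We now know that $\vr_h$, $\nabla\vu_h$, $\eta_h$ and $\Pi\TT_h$ converge in measure on
$Q_T$. The stresses and the body force which make up $G_h$ therefore converge in measure.
Being bounded in $L^{r'}(Q_T)$, they converge weakly to the same limits. Thus
$G=A\vu-F(\vr,\eta,\Pi\TT)$. As $d=0$, inequality \eqref{lim} is \eqref{rel} with
$\Pi\TT$ in place of $\TT$.

With $d=0$, inequality \eqref{key} provides functions $\vw_\kappa\in C([0,T];L^2)$ which
converge to $\vu$ uniformly on the dense set $\mathcal S$, and whose initial values $\vz$
converge to $\vu_0$. They form a Cauchy sequence in $C([0,T];L^2)$. After a change on a
null set of times, $\vu\in C([0,T];L^2)$ and $\vu(0)=\vu_0$. In particular,
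$\vr\vu\in C([0,T];L^1)$.

Finally, let $t^*$ be the largest time in $[0,T]$ such that $\|\TT\|_2\le R$ on
$[0,t^*]$. On this interval $\Pi\TT=\TT$, so Lemma \ref{en} gives
$\|\TT(t^*)\|_2\le R_0<R$. By continuity, $t^*=T$. Thus \eqref{rel} holds for a.e.\
$t\in(0,T)$, and by Lemma \ref{en} so does \eqref{energy}. \qed

\section{Weak-strong uniqueness}\label{s5}

To prove Theorem \ref{main2}, we first check that $\vp=\tvu$ is allowed in \eqref{rel}.
Choose $\boldsymbol\xi\in C_c^\infty(\R^3;\R^3)$ with $\boldsymbol\xi\cdot\mathbf n>0$ on
$\partial\Omega$, and extend $\tvu$ by zero. For small $s>0$ let
\[
\Psi_s={\rm id}+s\boldsymbol\xi,\qquad
\vartheta_s=\frac{\det\nabla\Psi_s}{\max\det\nabla\Psi_s},\qquad
\tvu_s=\vartheta_s(\nabla\Psi_s)^{-1}\,\tvu\circ\Psi_s .
\]
The field $\tvu_s$ has compact support in $[0,T]\times\Omega$, and $\tvu_s\to\tvu$ in
$W^{1,m}(Q_T)$ for every $m<\infty$. Piola's identity gives
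$\dv\tvu_s=\vartheta_s(\dv\tvu)\circ\Psi_s$. We have
$\vartheta_s\le\min(1,\det\nabla\Psi_s)$, and
$\Lambda(\vartheta y)\le\vartheta\Lambda(y)$ for $0<\vartheta\le1$. A change of variables
thus shows that $J(\tvu_s)\le J(\tvu)$. Insert mollifications of $\tvu_s$ (reflected in
time) into \eqref{rel}, use Jensen's inequality on the right, and pass to the limit. This
gives \eqref{rel} with $\vp=\tvu$ for a.e.\ $t$.

Put $\ve=\vu-\tvu$, $\sigma=\vr-\tvr$, $\theta=\eta-\teta$, $\UU=\TT-\tT$ and
\[
\mathcal E=\|\ve\|_2^2+\|\sigma\|_2^2+\|\theta\|_2^2+\|\UU\|_2^2 .
\]
Both densities obey \eqref{rhob}. Below, $a$ denotes various functions in $L^1(0,T)$.

Subtract \eqref{strong} with $\vz=\ve$ from \eqref{rel} with $\vp=\tvu$. By convexity of
$\Lambda$ and \eqref{A},
\begin{align*}
\frac12\int_\Omega(\vr|\ve|^2)(t)+\mu_0\int_0^t\|\nabla\ve\|_2^2
&\le-\int_{Q_t}\big(\sigma(\partial_t\tvu+\tvu\cdot\nabla\tvu)
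+\vr\,\ve\cdot\nabla\tvu\big)\cdot\ve\\
&\quad+\int_0^t\la F(\vr,\eta,\TT)-F(\tvr,\teta,\tT),\ve\ra .
\end{align*}
We estimate the last term by \eqref{Flip}, using
$q(\eta)-q(\teta)=kL\theta+2\zeta\teta\theta+\zeta\theta^2$ and $|\dv\ve|\le\frac2b$. We
also apply \eqref{cr}, with $\Phi(\theta)=\theta^2$, to the equation
$\partial_t\theta+\dv(\theta\vu)-\e\Delta\theta=-\dv(\teta\ve)$. The two estimates add up
to
\[
\|\ve(t)\|_2^2+\|\theta(t)\|_2^2+\int_0^t\big(\|\nabla\ve\|_2^2+\|\nabla\theta\|_2^2\big)
\le C\int_0^t\big(\mathcal E+\|\teta\theta\|_2^2+\|\teta\ve\|_2^2\big).
\]
Since $\|\teta z\|_2^2\le\|\teta\|_6^2\|z\|_3^2
\le\gamma\|\nabla z\|_2^2+C_\gamma(1+\|\teta\|_6^4)\|z\|_2^2$, it follows that
\begin{equation}\label{ws1}
\|\ve(t)\|_2^2+\|\theta(t)\|_2^2+\int_0^t\|\nabla\ve\|_2^2\le\int_0^ta\mathcal E .
\end{equation}

The difference of the extra stresses satisfies
\[
\partial_t\UU+\Div(\vu\UU)-\e\Delta\UU
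=\nabla\vu\,\UU+\UU\nabla^{\rm T}\vu+\frac{k\theta\II-\UU}{2\lambda}
+\nabla\ve\,\tT+\tT\nabla^{\rm T}\ve-\Div(\ve\tT).
\]
Here $\nabla\ve$ multiplies $\tT$ rather than $\TT$, which is why no additional
integrability of $\TT$ is required. Apply \eqref{cr} with $\Phi(\UU)=|\UU|^2$. The terms
containing $\nabla\vu$ are handled by \eqref{i1}. Those containing $\tT$ are at most
$C\|\tT\|_\infty(\|\nabla\ve\|_2\|\UU\|_2+\|\ve\|_2\|\nabla\UU\|_2)$. Thus
\begin{equation}\label{ws2}
\|\UU(t)\|_2^2\le\int_0^t\big(a\mathcal E+\|\nabla\ve\|_2^2\big).
\end{equation}

By its equation, $\tvr\in W^{1,2}(Q_T)$. So it can be used as a test function in
\eqref{rho}, which gives
$[\int_\Omega\vr\tvr]_0^t=\int_{Q_t}\vr(\ve\cdot\nabla\tvr-\tvr\dv\tvu)$. Combine this
with \eqref{ren} for $\vr^2$ and $\tvr^2$, and with $\int_\Omega\dv(\tvr^2\ve)=0$. Since
$\|\ve\cdot\nabla\tvr\|_2\le C\|\nabla\ve\|_2\|\nabla\tvr\|_3$, we get
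\begin{equation}\label{ws3}
\|\sigma(t)\|_2^2
=-\int_{Q_t}\big(\sigma^2\dv\vu+2\sigma\tvr\dv\ve+2\sigma\,\ve\cdot\nabla\tvr\big)
\le\int_0^t\big(a\mathcal E+\|\nabla\ve\|_2^2\big).
\end{equation}
Inequalities \eqref{ws1}--\eqref{ws3} give $\mathcal E(t)\le\int_0^ta\mathcal E$ for
a.e.\ $t$. By Gronwall's lemma, $\mathcal E=0$. \qed

\end{document}
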